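\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Corollary B}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal degenerations in loop spaces]{The minimal degeneration singularities in loop spaces of symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/G^\theta$ be a complex symmetric variety of any type. We determine the singularity of every $G[[t]]$-orbit closure in the loop space of $X$ along each maximal orbit of its boundary. There are four families, all explicit. It follows that each orbit is the smooth locus of its closure.
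\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Two orbits that are adjacent in the closure order form a \emph{minimal degeneration}. H.~Kraft and C.~Procesi \cite{KP} found the corresponding singularities for nilpotent orbits of the classical groups. J.~Sekiguchi \cite{Se} and T.~Ohta \cite{Oh} took up the question for symmetric pairs, and Ohta answered it for $(GL_n,O_n)$ and $(GL_{2n},Sp_{2n})$. The affine Grassmannian was treated by A.~Malkin, V.~Ostrik and M.~Vybornov \cite{MOV}; see also \cite{Ju}, and \cite{HR} for twisted groups.

\subsection{}
We solve the problem for loop spaces of symmetric varieties. Let $\theta$ be an involution of a connected complex reductive group $G$, let $X=G/G^\theta$, and put $O=\C[[t]]$, $F=\C((t))$. The $G(O)$-orbits $X_\la\subset X(F)$ are indexed by the dominant coweights $\la$ of a maximal $\theta$-split torus. T.-H.~Chen and L.~Yi \cite{CY1,CY2} constructed transverse slices to these orbits and studied the intersection cohomology of the closures $\overline X_\la$.

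To our knowledge, the slices for minimal degenerations have not been determined in general. When $X$ is a group they are those of \cite{MOV}. For Ohta's two pairs they can be compared with slices to nilpotent orbits, cf.~\cite{CMNO,CY1}.

Let $\mu<\la$ be a minimal degeneration. Then $\la-\mu=\beta^\vee$, where $\beta$ is a restricted root and $2\beta$ is not. Put
$$
k=\pair\beta\mu,\qquad m=\dim\fg_\beta .
$$
The support $I$ of $\beta$ determines an adjoint symmetric pair $(G_I,\theta)$ with irreducible restricted root system $\Sigma_I$. Let $\fp_I$ be the $(-1)$-eigenspace of $\theta$ in its Lie algebra.

\begin{theoremA}
The transverse slice to $X_\mu$ in $\overline X_\la$ is isomorphic to the following variety.
\begin{enumerate}
\item[(i)] If $\Sigma_I=A_1$, the hypersurface $y_1^2+\dots+y_m^2=z^{k+2}$.
\item[(ii)] If $\Sigma_I=BC_1$, the variety of all $(z,Y_0,\dots,Y_p)\in\C\times\A^{p+1}$ with
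$$
Y_i\overline Y_j=0\quad(0\le i,j\le p),\qquad Y_0+\overline Y_0=z^{k/2+1}.
$$
Here $\A$ is the complex composition algebra of dimension $m+1$, and $p=\dim\fg_{\beta/2}/(m+1)$.
\item[(iii)] If $|I|\ge2$ and $k=0$, the union of the cones over the closed $(G_I^\theta)^\circ$-orbits in $\mathbb P(\fp_I)$. There are two cones if the pair is Hermitian, and one otherwise.
\item[(iv)] If $|I|\ge2$ and $k>0$, then either $\Sigma_I=C_n$ and $k=1$, or $\Sigma_I=G_2$ and $k\le2$. Let $L$ be the centralizer of $\mu$ in $G_I$, and let $\fu$ be the sum of the positive eigenspaces of $\mu$. The slice is the closure of
$$
(L^\theta)^\circ\cdot\{(z\beta^\vee,y)\ :\ z\in\C,\ y\in\fg_\beta,\ \kappa(y,\theta y)=z^{k+2}\}
$$
in $(\fl\cap\fp_I)\oplus\fu$, where $\kappa$ is the Killing form.
\end{enumerate}
\end{theoremA}

\subsection{}
When $X$ is a group, (i) and (iii) are the Kleinian and minimal singularities of \cite{MOV}, and (iv) describes the singularities called quasi-minimal there. Other pairs give reducible and non-normal slices as well. The pair $(F_4,Spin_9)$ gives cyclic covers of the cone of pure spinors. The pair $(G_2,SO_4)$ gives the non-normal surface that occurs in the exceptional nilpotent cones \cite{FJLS}.

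\begin{theoremB}
For every symmetric variety $X$ and every $\la$, the closure $\overline X_\la$ is singular at all points outside $X_\la$.
\end{theoremB}

For groups this is a theorem of S.~Evens and I.~Mirkovi\'c \cite{EM}, reproved in \cite{MOV}. We also decide which $\overline X_\la$ are singular in codimension one. We do not decide which of them are normal.

\subsection{}
Section \ref{prelim} sets up the slices. Sections \ref{levi} and \ref{stem} reduce Theorem A to a short list of cases, using the Levi Lemma of \cite{MOV} and a theorem of J.~Stembridge. Parts (i)--(iii) are proved in Section \ref{basic}, and part (iv) in Section \ref{quasi}. Our slices are fixed loci and need not be irreducible, so a dimension count cannot identify them. The main point in (iv) is to exclude extra components. Section \ref{smooth} treats the smooth locus.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
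For the structure theory of symmetric pairs see \cite{He,KR,Ri}.
\begin{enumerate}
\item $\iota(g)=\theta(g)^{-1}$ is an anti-involution of $G$, and $G$ acts on $G^\iota$ by $g\cdot x=gx\iota(g)$. We identify $X$ with the orbit of $1$. It is a connected component of the smooth variety $G^\iota$.
\item $\fp\subset\fg$ is the $(-1)$-eigenspace of $\theta$.
\item $A\subset X$ is a maximal $\theta$-split torus, with Lie algebra $\fa$ and coweight lattice $\Lambda$. The restricted root system is $\Sigma$, and $\Sigma_0=\{\al\in\Sigma:2\al\notin\Sigma\}$.
\item $T\supset A$ is a maximal torus. We choose a Borel subgroup $TN$ whose roots restrict to $\Sigma^+\cup\{0\}$, for a positive system $\Sigma^+$. The set of dominant coweights in $\Lambda$ is $\Lambda^+$.
\item A set $J$ of simple restricted roots defines a standard parabolic subgroup $L_JU_J$. The Levi subgroup $L_J$ is $\theta$-stable, and $\iota(U_J)=U_J^-$. Put $U=U_\emptyset$. The identity component of $L_\emptyset^\iota$ is $A$.
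\item For an algebraic group $\Gamma$, the kernel of $\Gamma(\C[[t^{-1}]])\to\Gamma$ is $\Gamma_1$. For $c\in\C$ put $O_c=\C[[t-c]]$. A loop in a reductive group $\Gamma$ \emph{has type $\nu$ at $c$} if it lies in $\Gamma(O_c)(t-c)^\nu\Gamma(O_c)$.
\end{enumerate}

\subsection{Orbits}\label{orbits}
The Cartan decomposition \cite{LV,Na} states that
$$
X(F)=\bigsqcup_{\la\in\Lambda^+}X_\la,\qquad X_\la=G(O)\cdot t^\la .
$$
Thus $X_\la$ consists of the loops in $X$ of type $\la$ at $0$. Write $\mu\le\la$ if $\la-\mu$ is a sum of positive coroots of $G$. Then $\overline X_\la=\bigcup_{\mu\le\la}X_\mu$, see \cite{Na,CY1}.

Let $Q^\vee$ be the coroot lattice of $G$. By the description of the unit lattice of a simply connected symmetric space \cite[Ch.~VII, Theorem 8.5]{He},
\begin{equation}\label{lattice}
\Lambda\cap Q^\vee=\mathbb Z\Sigma_0^\vee .
\end{equation}
A positive coroot of $G$ projects to a nonnegative multiple of a positive restricted coroot. Conversely, a positive restricted coroot is a positive multiple of a sum $b^\vee-\theta b^\vee$ of two positive coroots. Hence $\le$ on $\Lambda^+$ is the dominance order for the reduced root system $\Sigma_0^\vee$.

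\subsection{Slices}\label{slices}
For $\mu\le\la$ in $\Lambda^+$ put $\W_\mu=N_1T_1t^\mu N_1^-\subset G(\C((t^{-1})))$. Let $\W^\la_\mu$ consist of the elements of $\W_\mu$ that lie in $G(\C[t,t^{-1}])$ and have type $\le\la$ at $0$.

We use the following facts \cite[\S2]{KWWY}, \cite[\S2(xi)]{BFN}. The projection to the affine Grassmannian identifies $\W^\la_\mu$ with the standard transverse slice at $t^\mu$ in the Schubert variety of $\la$. This slice is reduced and irreducible, of dimension $\pair{2\rho}{\la-\mu}$, where $2\rho$ is the sum of the positive roots. It meets the orbits transversally, so its points of type $\la$ form a smooth open subscheme.

If $\mu$ is central in $L_J$, then $\W_\mu=(U_J)_1(L_J)_1t^\mu(U_J^-)_1$, with unique factors. Taking $J=\emptyset$, we see that $\iota$ preserves $\W_\mu$ and $\W_\mu^\la$, and that
\begin{equation}\label{gauss}
\W_\mu^\iota=\{u\,a\,t^\mu\,\iota(u)\ :\ u\in U_1,\ a\in A_1\}.
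\end{equation}
Following \cite{CY1}, we define the \emph{slice} to be the reduced fixed locus
$$
S^\la_\mu=(\W^\la_\mu)^\iota\subset\overline X_\la .
$$
The action $x(t)\mapsto s^{-\mu}x(s^2t)s^{-\mu}$ contracts $S_\mu^\la$ to $t^\mu$ as $s\to\infty$. The next lemma expresses transversality, cf.~\cite{CY1}.

\begin{lemma}
Let $\nu\le\mu\le\la$ and $x\in S^\la_\nu\cap X_\mu$. The completed local rings of $(S^\la_\nu,x)$ and $(S^\la_\mu,t^\mu)$ become isomorphic after adjoining formal variables. The isomorphism respects the stratifications by type.
\end{lemma}

\begin{proof}
Let $\overline G_\la\subset G(F)$ be the preimage of the Schubert variety. The multiplication $G(O)\times\W^\la_\nu\times G(O)\to\overline G_\la$ is formally smooth. It intertwines $(g,w,g')\mapsto(\iota g',\iota w,\iota g)$ with $\iota$. Lifts across a small extension form an affine space, on which an involution has a fixed point. So the map of fixed schemes is formally smooth too.

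Since $x\in G(O)\cdot t^\mu$, the fixed schemes of $\W_\nu^\la$ at $x$ and of $\W_\mu^\la$ at $t^\mu$ are both versal for deformations of $t^\mu$ in $\overline G_\la^\iota$ modulo $G(O)$. Both completed local rings are therefore power series rings over the hull of this functor, from which the strata are pulled back. Now pass to the reduced rings.
\end{proof}

Accordingly, we call $\overline X_\la$ \emph{smooth along} $X_\mu$ if $S^\la_\mu$ is smooth at $t^\mu$.

\section{The Levi Lemma}\label{levi}

\subsection{}
Let $I$ be a nonempty connected set of simple restricted roots. The adjoint group of $L_I$ is the product of a factor $G_I$, which has no proper nontrivial $\theta$-stable direct factor, and a factor on which $\theta$ is trivial. The restricted root system of $G_I$ is $\Sigma_I$. We use the same letter for a coweight and for its image in $G_I$. The next statement is the Levi Lemma of \cite[\S3]{MOV}, with the involution taken into account.

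\begin{lemma}
Suppose that $\mu\le\la$ and that $\la-\mu$ is supported on $I$. Then
$$
S^\la_\mu(G)=S^\la_\mu(L_I)\simeq S^\la_\mu(G_I).
$$
The isomorphism preserves the logarithms of the factors $u$ and $a$ in \eqref{gauss}.
\end{lemma}

\begin{proof}
The variety $\W^\la_\mu(L_I)$ is closed in the irreducible variety $\W^\la_\mu(G)$. Their dimensions agree, because $\rho$ and $\rho_{L_I}$ agree on the coroots of $L_I$. So they are equal.

A character $\chi$ of $L_I$ takes the value $t^{\pair\chi\mu}$ at each of their points. Hence the Gauss factors other than $t^\mu$ lie in the derived group of $L_I$, and the slice maps isomorphically onto the slice for the adjoint group. Both coweights vanish in the factor on which $\theta$ is trivial. All these maps commute with $\iota$.
\end{proof}

\section{Minimal degenerations of coweights}\label{stem}

\subsection{}
By \ref{orbits}, we may apply Stembridge's theorem to $\Sigma_0^\vee$.

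\begin{theorem}[{\cite[Theorem 2.8]{St}}]
Let $\mu<\la$ be adjacent in $\Lambda^+$. Then $\la-\mu=\beta^\vee$ for some $\beta\in\Sigma_0^+$. If $I$ is its support, one of the following holds.
\begin{enumerate}
\item[(a)] $|I|=1$.
\item[(b)] $\beta$ is the highest root of $\Sigma_I$, and $\mu$ vanishes on $I$.
\item[(c)] $\Sigma_0\cap\Sigma_I=C_n$ and $\beta$ is its highest root. The coweight $\mu$ is $1$ on its long simple root and $0$ on its other simple roots.
\item[(d)] $\Sigma_I=G_2$ and $\beta^\vee$ is the sum of the two simple coroots. The coweight $\mu$ is $1$ or $2$ on the long simple root and $0$ on the short one.
\end{enumerate}
\end{theorem}

In case (c), half of the long simple root is not a root, since $\mu$ takes integer values on $\Sigma$. Thus $\Sigma_I=C_n$.

By the Levi Lemma, \emph{we assume in Sections \ref{basic} and \ref{quasi} that $G=G_I$}. We write $S=S^\la_\mu$.

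\section{Rank one and minimal singularities}\label{basic}

\subsection{Type $A_1$}\label{a1}
The following lemma proves Theorem A(i).

\begin{lemma}
Let $\Sigma=\{\pm\beta\}$. There is a nonzero multiple $q$ of the nondegenerate quadratic form $\kappa(y,\theta y)$ on $\fg_\beta$ such that $S$ consists of the loops \eqref{gauss} with
$$
u=\exp\frac{Y}{t-z},\qquad a=\Bigl(1-\frac zt\Bigr)^{-\beta^\vee},\qquad q(Y)=z^{k+2}.
$$
\end{lemma}

\begin{proof}
Here $G=PSO_{m+2}$, and $X$ is the quotient by $\pm1$ of the quadric
$$
x_-x_++q(x_0)=1\quad\text{in}\quad\C\oplus\fg_\beta\oplus\C .
$$
For $b\in A$ and $h^2=\beta(b)$, the point $\exp(y)\cdot b$ is
$$
\pm\bigl(h^{-1},\ h^{-1}y,\ h-h^{-1}q(y)\bigr).
$$
A loop in $X$ lifts to the quadric after adjoining $t^{1/2}$. If the loop has type $\nu$, the lift has a pole of order $\pair\beta\nu/2$ at $0$. So a loop \eqref{gauss} lies in $S$ exactly when the three coordinates, multiplied by $t^{k/2+1}$, are polynomials.

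In \eqref{gauss} we have $h\in t^{k/2}(1+t^{-1}\C[[t^{-1}]])$, and $y$ vanishes at $\infty$. The first coordinate gives $t^{k/2+1}h^{-1}=t-z$ for some $z\in\C$. The second gives $y=Y/(t-z)$ with $Y$ constant. The third becomes $(t^{k+2}-q(Y))/(t-z)$, which is a polynomial if and only if $q(Y)=z^{k+2}$.
\end{proof}

The functions $z$ and $Y$ are coefficients of $\log a$ and $\log u$, and all other coefficients are polynomials in them. So this parametrization is an isomorphism of varieties. The same remark applies in the next case.

\subsection{Type $BC_1$}
We prove Theorem A(ii). By the classification of symmetric pairs of rank one \cite[Ch.~X]{He}, $X$ is
$$
SL_{p+2}/GL_{p+1},\qquad Sp_{2p+4}/(Sp_2\times Sp_{2p+2}),\qquad\text{or}\qquad F_4/Spin_9,
$$
with $p\ge1$, and $p=1$ in the last case. Here $\A$ has dimension $2$, $4$ or $8$ respectively.

We use the standard model of $X$ as the variety of rank one Hermitian matrices of size $p+2$ over $\A$ on which a nondegenerate trace functional equals $1$. In a Witt basis, $U$ is the Heisenberg group with coordinates $(y,\xi)\in\A^p\times\operatorname{Im}\A$. For $b\in A$ put $h=(\beta/2)(b)$. The point $(y,\xi)\cdot b$ is then the matrix $h^{-1}(v_i\overline v_j)$, where
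$$
v=(1,y_1,\dots,y_p,\eta),\qquad \eta=\tfrac12\Bigl(h-\sum_i y_i\overline y_i\Bigr)+\xi .
$$
These are the complexified horospherical coordinates of hyperbolic space.

Put $r=k/2+1$, which is an integer. A loop of type $\nu$ has a pole of order $\pair{\beta/2}{\nu}$. So a loop \eqref{gauss} lies in $S$ exactly when
$$
t^rh^{-1}\cdot\bigl(1,\ y_i,\ \eta,\ y_i\overline y_j,\ y_i\overline\eta,\ \eta\overline\eta\bigr)
$$
has polynomial entries. As before, the first two entries give $t^rh^{-1}=t-z$ and $y_i=Y_i/(t-z)$. The fourth gives $Y_i\overline Y_j=0$ for $i,j\ge1$.

The third entry is now $t^r/2+(t-z)\xi$. Hence $\xi=\Xi/(t-z)$ with $\Xi\in\operatorname{Im}\A$ constant. Put $Y_0=z^r/2+\Xi$. The last two entries are polynomials if and only if their residues $Y_i\overline Y_0$ and $Y_0\overline Y_0$ at $t=z$ vanish. These are the asserted equations.\qed

\subsection{Minimal singularities}\label{min}
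We prove Theorem A(iii). Here $\mu=0$ and $\la=\beta^\vee$, where $\beta$ is the highest restricted root.

Choose a $\theta$-stable subalgebra $\mathfrak s\simeq\mathfrak{sl}_2$ with standard basis $e,\beta^\vee,f$, where $e\in\fg_\beta$. Let $\OO$ be the adjoint orbit of $e$. The eigenvalues of $\beta^\vee$ on $\fg$ are at most $2$, so $\mathfrak{sl}_2$-theory gives $\dim\OO=\pair{2\rho}{\beta^\vee}$.

For any nilpotent $n$, a computation in $SL_2$ shows that the type of $\exp(n/t)$ is the neutral element of an $\mathfrak{sl}_2$-triple through $n$. Hence $n\mapsto\exp(n/t)$ is a closed embedding $\overline\OO\to\W^\la_0$. It is an isomorphism, by irreducibility and dimension. It carries $-\theta$ to $\iota$, so
$$
S\simeq\overline\OO\cap\fp .
$$
By adjacency, every nonzero $n\in\overline\OO\cap\fp$ gives a loop of type $\beta^\vee$. Thus $n\in\OO$.

All $(G^\theta)^\circ$-orbits in $\OO\cap\fp$ are conical and have dimension $\frac12\dim\OO$ \cite{KR}. So each of them is closed in $S\setminus\{0\}$, and its image in $\mathbb P(\fp)$ is a closed orbit. There is at least one such orbit, since $\mathfrak s\cap\fp$ contains two nilpotent lines.

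If the pair is not Hermitian, $\fp$ is irreducible and $\mathbb P(\fp)$ has just one closed orbit. Otherwise $\fp=\fp^+\oplus\fp^-$, with non-isomorphic isotropic irreducible summands, and there is one closed orbit for each summand. The two nilpotent lines pair nontrivially under $\kappa$, so they lie in different summands. Hence both orbits occur.\qed

\section{The quasi-minimal singularities}\label{quasi}

\subsection{Notation}
We treat cases (c) and (d) together. Let $\al$ be the long simple root and $J=I\setminus\{\al\}$. Then $L=L_J$ is the centralizer of $\mu$. The group $H=(L^\theta)^\circ$ acts on $S$ by conjugation. Inspection of $C_n$ and $G_2$ gives the following.
\begin{enumerate}
\item[(P1)] $\beta^\vee$ is dominant and minuscule for $L$.
\item[(P2)] $\beta$ is conjugate to $\al$ under the restricted Weyl group of $L$, and hence under $H$. In particular $k=\pair\al\mu$.
\item[(P3)] $\al^\vee$ is a shortest nonzero vector of $\mathbb Z\Sigma^\vee$.
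\end{enumerate}

Let $\varpi$ be the restricted fundamental weight dual to $\al^\vee$, extended by zero on $\operatorname{Lie}T^\theta$. Then $\pair\varpi{\beta^\vee}=1$. Choose an integer $d>0$ such that $d\varpi$ is a character of $T$. Let $V$ be the simple $G$-module of lowest weight $-d\varpi$, with lowest weight vector $v$. Let $\Delta(g)$ be the coefficient of $v$ in $gv$.

A point $x\in S$ factors uniquely as
\begin{equation}\label{para}
x=u\,l\,t^\mu\,\iota(u),\qquad u\in(U_J)_1,\quad l\in L_1,\quad\iota(l)=l .
\end{equation}
The factors here and in \eqref{gauss} are rational in $t$, because $x$ is.

\subsection{The function $z$}\label{zfun}

\begin{lemma}
There is a regular function $z$ on $S$ with $t^{d\pair\varpi\la}\Delta(x)=(t-z(x))^d$. It does not vanish identically on any nonempty open subset of $S\cap X_\la$.
\end{lemma}

\begin{proof}
The left side is a polynomial, since $x$ has type $\le\la$. By \eqref{gauss} it equals $t^d(d\varpi)(a)^{-1}$, so it is monic of degree $d$. At a point $c\ne0$ the loop $x$ is regular. Hence the valuation of $a$ at $c$ is trivial in $\pi_1(G)$, and lies in $\mathbb Z\Sigma^\vee$ by \eqref{lattice}. So the multiplicity of every nonzero root is divisible by $d$. This proves the first assertion.

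For the second, suppose that $z$ vanishes near $x\in S\cap X_\la$. Let $R$ be a local Artin $\C$-algebra with maximal ideal $\mathfrak m$, and let $g\in G(R)$ reduce to $1$. We move $g\cdot x$ back into the slice.

The loop $g\cdot x$ lies in the big cell over $R((t^{-1}))$ and is fixed by $\iota$. Therefore
$$
g\cdot x=u'\,a\exp(c)\,t^\mu\,\iota(u'),\qquad u'\in U(R((t^{-1}))),\quad c\in\fa\otimes\mathfrak m((t^{-1})),
$$
where $a$ is the factor of $x$ in \eqref{gauss}. Let $c_+$ be the polynomial part of $c$, and act by $\exp(-c_+/2)\in A(R[t])$. Then use $U(R((t^{-1})))=U(R[t])\,U_1(R)$ to normalize the unipotent factor. We obtain $b\in U(R[t])A(R[t])$, reducing to $1$, such that $x'=bg\cdot x$ is an $\iota$-fixed $R$-point of $\W_\mu$.

This point lies in $G(R[t])\,x\,G(R[t])$. So it is a fixed $R$-point of the smooth open part of $\W^\la_\mu$. The fixed scheme of that part is smooth, and thus $x'\in S(R)$. By assumption $z(x')=0$.

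Now $\Delta(x')$ and $\Delta(g\cdot x)$ differ by a unit of $R[t]$. It follows that the regular function
$$
\varphi(g)=\bigl(t^{d\pair\varpi\la}\Delta(g\cdot x)\bigr)\big|_{t=0}
$$
on $G$ vanishes to all orders at $1$, hence identically. But $x=g_0\cdot t^\la$ for some $g_0\in G(O)$, and then $\varphi(g_0(0)^{-1})=1$. This is a contradiction.
\end{proof}

\subsection{The Levi factor}\label{lfac}

\begin{lemma}
Let $x\in S\cap X_\la$ with $z=z(x)\ne0$, and factor $x$ as in \eqref{para}. Then $u$ is regular on $\mathbb P^1\setminus\{z\}$, and $l$ is $H$-conjugate to $(1-z/t)^{-\al^\vee}$.
\end{lemma}

\begin{proof}
The vector $t^{d\pair\varpi\la}xv=(t-z)^d\,uv$ is polynomial, and the orbit map $U_J\to V$ of $v$ is a closed embedding. So $u$ is regular away from $z$, and $l$ is regular away from $0$ and $z$.

\emph{The type of $l$ at $0$.} Let $\nu$ be the $L$-dominant type of $lt^\mu$ at $0$. Since $u$ is regular there, $\nu$ is $G$-conjugate to $\la$. Comparing the orders of $\Delta$ gives $\pair\varpi\nu=\pair\varpi\la$. The stabilizer of the dominant weight $\varpi$ is the Weyl group of $L$, so $\nu=\la$. Thus $l$ has type $\beta^\vee$ at $0$.

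\emph{The type of $l$ at $z$.} Let $\delta$ be the $L$-dominant type of $l$ at $z$. The loop $l$ takes values in the identity component of $L^\iota$. So $\delta\in\Lambda$, by the Cartan decomposition for $L$. Since $x$ is regular at $z$, we also have $\delta\in Q^\vee$.

Let $E$ be a simple $G$-module of lowest weight $-\omega$. The diagonal block of $x$ on the $L$-submodule $E^{U_J^-}$ is $lt^\mu$. This block is regular at $z$, so $\pair\omega{-\delta}\ge0$. As $\omega$ is an arbitrary dominant weight, $-\delta$ is a sum of positive restricted coroots, by \ref{orbits}. Lemma \ref{zfun} gives $\pair\varpi{-\delta}=1$. Hence
$$
-\delta=\al^\vee+\gamma,
$$
where $\gamma$ is a nonnegative combination of the coroots of $J$. Since $\delta$ is $L$-dominant,
$$
|\al^\vee|^2=|\delta+\gamma|^2\ge|\delta|^2+|\gamma|^2 .
$$
By (P3), $\gamma=0$. By (P2), $l$ has type $-\beta^\vee$ at $z$.

\emph{The loop $l$.} By (P1), the orbits of $\pm\beta^\vee$ in the affine Grassmannian of $L$ are flag varieties of $L$. So there are $L$-conjugates $h_1,h_2$ of $\beta^\vee$ with
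$$
l\in t^{h_1}L(O_0),\qquad l\in(t-z)^{-h_2}L(O_z).
$$
The stabilizers in $L$ of these two cosets are parabolic, so they share a maximal torus. We may choose $h_1$ and $h_2$ in that torus. Then
$$
l'=(t-z)^{h_2}t^{-h_1}l
$$
lies in $L(\C[t])$ and also in $t^{h_2-h_1}L_1$. The Birkhoff decomposition forces $h_1=h_2$, and then $l'=1$. Thus $l=(1-z/t)^{-h_1}$.

Since $\iota(l)=l$, the semisimple element $h_1$ lies in $\fl\cap\fp$. So it is $H$-conjugate to an $L$-dominant element of $\fa$, which must be $\beta^\vee$. Now apply (P2).
\end{proof}

\subsection{The proof of Theorem A(iv)}\label{proofiv}
Let $S'=S_\mu^{\mu+\al^\vee}(L_{\{\al\}})$. This rank one slice is described by the Levi Lemma and Lemma \ref{a1}. By (P2), $\mu+\al^\vee$ is conjugate to $\la$, so $S'\subset S$.

\begin{proposition}
$S$ is the closure of $H\cdot S'$.
\end{proposition}

\begin{proof}
We have $S=\{t^\mu\}\cup(S\cap X_\la)$ and $t^\mu\in S'$. By Lemma \ref{zfun}, it suffices to show that $H\cdot S'$ contains every $x\in S\cap X_\la$ with $z\ne0$. By Lemma \ref{lfac}, we may assume that $l=(1-z/t)^{-\al^\vee}$.

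Write $u=u'u''$, with $u'$ in $U_{\{\al\}}$ and $u''$ in $U\cap L_{\{\al\}}$. Let $\omega$ be a positive multiple of the sum of the restricted fundamental weights other than $\varpi$, chosen to be a character of $T$. Let $v'$ be a lowest weight vector of weight $-\omega$. Since $\pair\omega{\al^\vee}=0$, we have
$$
xv'=t^{-\pair\omega\mu}u'v' .
$$
So $u'$ is regular on $\C^*$. It is regular at $0$ and $\infty$ because $u$ is. Hence $u'$ is constant, equal to $u'(\infty)=1$. Therefore $x$ is a loop in $L_{\{\al\}}$. Its type at $0$ is $\mu+\al^\vee$, so $x\in S'$.
\end{proof}

Regard $\varpi$ as a character of $\fl$. For $(n,y)\in(\fl\cap\fp)\oplus\fu$ put $z=\varpi(n)$ and
$$
\Phi(n,y)=u\,\exp\Bigl(n\sum_{j\ge1}\frac{z^{j-1}}{j\,t^j}\Bigr)\,t^\mu\,\iota(u),\qquad u=\exp\frac y{t-z}.
$$
This is an $H$-equivariant morphism to $\W_\mu^\iota$. It is a closed embedding, because $n$ and $y$ are the coefficients of $t^{-1}$ in the logarithms of the factors \eqref{para}. By Lemma \ref{a1},
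$$
S'=\Phi\bigl(\{(z\al^\vee,y):y\in\fg_\al,\ q(y)=z^{k+2}\}\bigr).
$$
Rescale $\fu$ to make $q(y)=\kappa(y,\theta y)$, and use (P2) to replace $\al$ by $\beta$. The Proposition now gives (iv), which completes the proof of Theorem A.\qed

\subsection{Examples}
Suppose that $X$ is Hermitian of tube type, with simple Jordan algebra $\mathcal J$. Both $\fl\cap\fp$ and $\fu$ are isomorphic to $\mathcal J$ as $H$-modules. Under these isomorphisms $\C\al^\vee$ and $\fg_\al$ become the line of a primitive idempotent. Thus
$$
S\simeq\{(w,sw)\ :\ w\in\mathcal J,\ \operatorname{rank}w\le1,\ s^2=\operatorname{tr}w\}.
$$
This variety is not normal. The rational function $s$ is integral, but it is not regular on the cuspidal curve $S'$.

Suppose that $X=G_2/SO_4$. Then $L=GL_2$ and $H=SO_2$. The space $\fl\cap\fp$ consists of binary quadrics, and the part of $\fu$ generated by $\fg_\al$ consists of binary cubics.

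For $k=1$, the slice is the image of $\C^2$ under $w\mapsto(w^2,w^3)$. This is the surface denoted by $m$ in \cite{FJLS}. For $k=2$, it is the image of the quadric $s^2=w_1^2+w_2^2$ under $(w,s)\mapsto(w^2,sw^3)$. Its normalization is the cone over the rational normal quartic.

\section{Smooth locus}\label{smooth}

\subsection{}\label{sing}

\begin{lemma}
Each variety in Theorem A is singular at the origin.
\end{lemma}

\begin{proof}
This is clear for (i).

In (ii), let $\C^*$ scale $Y_1,\dots,Y_p$. The fixed locus is the singular hypersurface (i), whereas a fixed locus is smooth at every smooth point of the ambient variety.

In (iii), the variety is a cone that spans $\fp_I$ and consists of nilpotent elements. So it is not a linear subspace.

In (iv), the tangent space at the origin is $H$-stable. It contains the tangent space $\C\beta^\vee\oplus\fg_\beta$ of the singular hypersurface. So it is the linear span of the variety, and if the origin were smooth the variety would equal this span. But the $H$-invariant function $\kappa(y,\theta y)-\varpi(n)^{k+2}$ vanishes on the variety and not at $(\beta^\vee,0)$.
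\end{proof}

\subsection{The proof of Corollary B}
Now $G$ is arbitrary again. First, $S^\mu_\nu$ meets $X_\mu$ whenever $\nu\le\mu$. For adjacent coweights this follows from Theorem A, since the slice is not a point. The general case follows from Lemma \ref{slices}, by induction along a saturated chain from $\nu$ to $\mu$.

Suppose that $\nu<\la$ and that $S^\la_\nu$ is smooth at $t^\nu$. The contracting action shows that $S^\la_\nu$ is smooth everywhere. Choose $\mu\ge\nu$ such that $\mu<\la$ is a minimal degeneration, and choose $x\in S^\la_\nu\cap X_\mu$. By Lemma \ref{slices}, $S^\la_\mu$ is smooth at $t^\mu$. This contradicts Lemma \ref{sing}.\qed

\subsection{}

\begin{corollary}
The closure $\overline X_\la$ is singular in codimension one if and only if there is a simple restricted root $\al$ with $2\al\notin\Sigma$, $\dim\fg_\al=1$ and $\pair\al\la\ge2$.
\end{corollary}

\begin{proof}
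By Corollary B, we must find the minimal degenerations whose slice is a curve. In (ii) the dimension is at least $p+1\ge2$. In (iii) it is $\pair\rho{\beta^\vee}\ge2$, by \ref{min}. In (iv) it is at least $2$, since $H$ moves $\beta^\vee$ and preserves $\varpi$. This leaves (i) with $m=1$. Finally, $\la-\al^\vee$ is dominant exactly when $\pair\al\la\ge2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019), 75--166.

\bibitem{CMNO} T.-H.~Chen, M.~Macerato, D.~Nadler and J.~O'Brien, \emph{Quaternionic Satake equivalence}, preprint, 2022.

\bibitem{CY1} T.-H.~Chen and L.~Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties}, preprint, 2023.

\bibitem{CY2} T.-H.~Chen and L.~Yi, \emph{Singularities of orbit closures in loop spaces of symmetric varieties II: twisted cases}, arXiv:2609.39079.

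\bibitem{EM} S.~Evens and I.~Mirkovi\'c, \emph{Characteristic cycles for the loop Grassmannian and nilpotent orbits}, Duke Math. J. 97 (1999), 109--126.

\bibitem{FJLS} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, \emph{Generic singularities of nilpotent orbit closures}, Adv. Math. 305 (2017), 1--77.

\bibitem{HR} T.~Haines and T.~Richarz, \emph{Smoothness of Schubert varieties in twisted affine Grassmannians}, Duke Math. J. 169 (2020), 3223--3260.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Ju} D.~Juteau, \emph{Modular representations of reductive groups and geometry of affine Grassmannians}, preprint, 2008.

\bibitem{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory 8 (2014), 857--893.

\bibitem{KR} B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. 93 (1971), 753--809.

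\bibitem{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982), 539--602.

\bibitem{LV} D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983), 186--245.

\bibitem{MOV} A.~Malkin, V.~Ostrik and M.~Vybornov, \emph{The minimal degeneration singularities in the affine Grassmannians}, Duke Math. J. 126 (2005), 233--249.

\bibitem{Na} D.~Nadler, \emph{Matsuki correspondence for the affine Grassmannian}, Duke Math. J. 124 (2004), 421--457.

\bibitem{Oh} T.~Ohta, \emph{The singularities of the closures of nilpotent orbits in certain symmetric pairs}, T\^ohoku Math. J. 38 (1986), 441--468.

\bibitem{Ri} R.~W.~Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. 66 (1982), 287--312.

\bibitem{Se} J.~Sekiguchi, \emph{The nilpotent subvariety of the vector space associated to a symmetric pair}, Publ. Res. Inst. Math. Sci. 20 (1984), 155--212.

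\bibitem{St} J.~Stembridge, \emph{The partial order of dominant weights}, Adv. Math. 136 (1998), 340--364.

\end{thebibliography}
\end{document}
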